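\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\s}{\mathbf s}
\newcommand{\tg}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\Graph}{\operatorname{Graph}}

\begin{document}

\title{Integration of Coupling Dirac Structures by a Gauge Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Brahic and Fernandes on the integration of coupling Dirac structures. Pulled back along a family of paths with a common origin, a coupling becomes a product after an explicit gauge transformation. This yields the transgression map, the description of the Weinstein groupoid and, when the monodromy groupoid is embedded, a smooth atlas. The general obstruction theory for Lie algebroids is not used.
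\end{abstract}

\maketitle

\section{Introduction}

A Dirac structure $L$ on a manifold is a Lie algebroid, and its global counterpart, when there is one, is a presymplectic groupoid \cite{BCWZ}. The candidate is the Weinstein groupoid $\G(L)$ of $L$-paths modulo homotopy. The theorem of Crainic and Fernandes \cite{CF} decides when it is smooth, through the study of a foliation on a Banach manifold of paths.

This paper concerns \textbf{coupling Dirac structures} on a fibration $p:E\to B$, which extend the coupling forms of symplectic fibrations to the case of Poisson fibers \cite{Vai,BF08}. Such a structure determines a Poisson structure on each fiber, an Ehresmann connection with horizontal lift $h$, and a horizontal 2-form $\omega_H$. The cotangent algebroids of the fibers form a subalgebroid $\Ver^*\subset L$. Brahic and Fernandes proved three theorems on the integration of couplings \cite[Thms.~1.1--1.3]{BF}, and we give a simpler proof of them. As in their work, the connection is assumed to be \textbf{complete}: every path $\gamma:I=[0,1]\to B$ has a parallel transport $\phi^\gamma_t:E_{\gamma(0)}\to E_{\gamma(t)}$. We take $B$ connected.

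The first theorem concerns the presymplectic form.

\begin{thm}\label{thm:1}
Let $(\G,\Omega)$ be a presymplectic groupoid integrating a coupling Dirac structure $L$. Let $\bar p:\G\to\G_B$ be a morphism integrating $p_*\circ\sharp:L\to TB$, where $\G_B$ is a source connected integration of $TB$. Then $\bar p$ is a surjective submersion and $\Omega$ is a coupling form for it, i.e., $\Omega$ is non-degenerate on its fibers.
\end{thm}

Such a morphism always exists with $\G_B=B\times B$. For $\G=\G(L)$ one can take the fundamental groupoid $\Pi(B)$.

The second theorem describes $\G(L)$, whether or not it is smooth. Let $\sigma:I^2\to B$, $(\epsilon,t)\mapsto\sigma_\epsilon(t)$, be a homotopy of paths with fixed end points, and let $x\in F:=E_{\sigma_0(0)}$. Put
\begin{equation}\label{eq:H}
H_\epsilon:=\int_0^1(\phi^{\sigma_\epsilon}_t)^*\,\omega_H\bigl(h(\partial_t\sigma),h(\partial_\epsilon\sigma)\bigr)\,\dd t,
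\qquad x_\epsilon:=(\phi_1^{\sigma_\epsilon})^{-1}\phi_1^{\sigma_0}(x).
\end{equation}
Thus $H_\epsilon\in C^\infty(F)$. We will see that $c(\epsilon):=\dd_{x_\epsilon}H_\epsilon$ is a cotangent path in $F$. Its class is the \textbf{transgression} $\partial(\sigma,x)\in\G(\Ver^*)$.

\begin{thm}\label{thm:2}
The groupoid $\G(L)$ is naturally identified with the quotient of the set of pairs $(\gamma,g)$, where $\gamma$ is a path in $B$ and $g\in\G(\Ver^*)$ lies over $E_{\gamma(0)}$, by the following relation: $(\gamma_0,g_0)\sim(\gamma_1,g_1)$ if and only if there is a homotopy $\sigma$ from $\gamma_0$ to $\gamma_1$ with
\[ g_1=\partial(\sigma,\tg(g_0))\cdot g_0 .\]
\end{thm}

On spheres, $\partial$ descends to a homomorphism $\pi_2(B)\times_BE\to\G(\Ver^*)$. Its image $\M$ is the \textbf{monodromy groupoid}. The main theorem is the following criterion.

\begin{thm}\label{thm:3}
A coupling Dirac structure $L$ with complete connection is integrable if and only if:
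\begin{enumerate}[(i)]
\item the typical Poisson fiber is integrable, and
\item $\M$ is an embedded submanifold of $\G(\Ver^*)$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm:3} in \cite{BF} rests on three earlier results: Brahic's description of paths and homotopies in a Lie algebroid extension \cite{Br}, obtained by solving an evolution equation; the homotopy exact sequence of \cite{Br,BZ}; and the integrability theorem of \cite{CF}. We use none of them, nor the structure equations of a coupling. The only computation is Proposition \ref{prop:key}, in which the function \eqref{eq:H} appears as a coefficient of the 1-form that gauges $L$ into a product. Theorem \ref{thm:2} is read off from this on a square, and the homotopy invariance of $\partial$ on a cube. Theorem \ref{thm:2} then supplies both the charts of $\G(L)$ and their transition maps. From \cite{CF} we need only the definition of the Weinstein groupoid and its description for an algebroid already known to be integrable.

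Several ideas come from elsewhere. Proposition \ref{prop:key} is a variant of the flow argument for normal forms of Dirac structures of Bursztyn, Lima and Meinrenken \cite{BLM}. The existence of such a trivialization at the level of Lie algebroids is in Frejlich \cite[\S3]{Fr}, and local triviality is in Brahic and Zhu \cite[\S2]{BZ}. For transitive and regular Lie algebroids, Meinrenken \cite{Me} gave an elementary integration, which in the transitive case is a bundle over $\Pi(B)$, and our charts follow that picture. Testing smoothness on families of paths is the diffeological point of view, developed for $\G(A)$ by Villatoro \cite{Vi}. The contribution here is to combine these ideas into a direct proof for couplings with arbitrary Poisson fibers.

\section{Coupling Dirac structures}

In this section we list the standard facts that we use and establish the product form of a coupling. Paths and homotopies are smooth, and parameter spaces may have corners. As usual, the space of arrows of a Lie groupoid need not be Hausdorff, but its base and source fibers are. The product $g'\cdot g$ is defined when $\s(g')=\tg(g)$.

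\subsection{Dirac structures}
A \textbf{Dirac structure} on $E$ is a maximal isotropic subbundle $L\subset TE\oplus T^*E$ whose sections are closed under the bracket
\[ [(X,\alpha),(Y,\beta)]=([X,Y],\mathcal L_X\beta-i_Y\dd\alpha). \]
It is a Lie algebroid with anchor $\sharp(X,\alpha)=X$. We need two operations; see \cite[\S5]{BLM}.

For a closed 2-form $\beta$, the \textbf{gauge transformation} $e^\beta(X,\alpha)=(X,\alpha+i_X\beta)$ is a Lie algebroid isomorphism from $L$ onto a Dirac structure $e^\beta L$.

If $\phi:E'\to E$ is transverse to $\sharp$, the \textbf{pullback}
\[ \phi^!L=\{(Y,\phi^*\alpha):(\phi_*Y,\alpha)\in L\} \]
is a Dirac structure, isomorphic to the pullback Lie algebroid $TE'\times_{TE}L$. In particular $(Y,\phi^*\alpha)\mapsto(\phi_*Y,\alpha)$ is a morphism $\phi^!L\to L$. It has the universal property of a pullback \cite{HM}: a morphism $TZ\to L$ covering $\phi\circ f$, for a map $f:Z\to E'$, lifts uniquely to a morphism $TZ\to\phi^!L$ covering $f$.

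\subsection{The Weinstein groupoid}
We recall the following from \cite[\S\S1--2]{CF}. For a Lie algebroid $A$, an \textbf{$A$-path} is a morphism $TI\to A$. An \textbf{$A$-homotopy} is a morphism $TI^2\to A$ vanishing on the tangent bundles of the edges $t=0$ and $t=1$. Homotopy classes of $A$-paths form a groupoid $\G(A)$ under concatenation, functorially in $A$. If $A$ is integrable, $\G(A)$ is its source 1-connected integration: an $A$-path is the right logarithmic derivative of a unique path in a source fiber starting at a unit, and its class corresponds to the end point of that path.

Paths and homotopies in a product are pairs of such. So, for a convex set $Q$,
\begin{equation}\label{eq:product}
\G(TQ\times A)=(Q\times Q)\times\G(A),
\end{equation}
where $Q\times Q$ is the pair groupoid.

A map $f:S\to\G(A)$ from a manifold is a \textbf{plot} if locally $f(z)=[a_z]$ for a smooth family of $A$-paths $a_z$. Plots are preserved by products, by inverses, by precomposition with smooth maps and by the maps induced by Lie algebroid morphisms.

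\begin{lem}\label{lem:plots}
If $A$ is integrable, the plots of $\G(A)$ are its smooth maps.
\end{lem}

\begin{proof}
Plots are smooth because solutions of ordinary differential equations depend smoothly on parameters. For the converse, consider the set of arrows near which the identity map of $\G(A)$ is a plot. It contains a neighborhood of the units: in a chart where $\s$ is a linear projection, join $\one_{\s(g)}$ to $g$ by a segment. It is closed under inverses, and under products because multiplication is a submersion. Since $\G(A)$ is source connected, this set is all of $\G(A)$.
\end{proof}

\subsection{Geometric data}
Let $p:E\to B$ be a surjective submersion and $\Ver=\ker p_*$. A Dirac structure $L$ on $E$ is a \textbf{coupling} if $L\cap(\Ver\oplus\Ver^0)=0$. Comparing ranks, this says that
\[ L\longrightarrow p^*TB\oplus\Ver^*,\qquad (X,\alpha)\longmapsto(p_*X,\alpha|_{\Ver}) \]
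is an isomorphism. We write $h^*(v)+\xi$ for the element corresponding to $(v,\xi)$. The equation
\[ h^*(v)=(h(v),i_{h(v)}\omega_H) \]
defines the horizontal lift $h$ and a 2-form $\omega_H$ on $E$ that vanishes on vertical vectors; its skew-symmetry is due to the isotropy of $L$. Isotropy also shows that the covector part of an element of $\Ver^*\subset L$ annihilates horizontal vectors.

The subbundle $\Ver^*$ is the kernel of the morphism $p_*\circ\sharp:L\to TB$. Each fiber $F$ is transverse to $\sharp$, and the pullback of $L$ to $F$ is $\Ver^*|_F$. It projects isomorphically onto $T^*F$, so it is the graph of a Poisson structure $\pi$, and $\Ver^*|_F$ is the cotangent algebroid of $\pi$. Hence $\G(\Ver^*)$ is the disjoint union of the groupoids $\G(T^*E_b)$. We denote by
\[ j:\G(\Ver^*)\to\G(L) \]
the morphism induced by the inclusion.

\subsection{Couplings along families of paths}
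Fix $b\in B$ and let $(F,\pi)$ be the fiber over $b$. Let $N=S\times I$, and let $\gamma:N\to B$ be a family of paths $\gamma_z$, all starting at $b$. Parallel transport gives
\[ \phi:N\times F\to E,\qquad \phi(z,t,x)=\phi_t^{\gamma_z}(x), \]
which identifies $N\times F$ with $\gamma^*E$. The image of $\phi_*$ contains $\Ver$, so $\phi$ is transverse to $\sharp$. For $n\in N$, let $\Phi_n:T^*F\to T^*E_{\gamma(n)}$ be the cotangent lift of the diffeomorphism $\phi(n,\cdot)$. Define 1-forms on $N\times F$ by
\[ \eta:=i_{\partial_t}\phi^*\omega_H,\qquad \lambda|_{(z,t,x)}:=\int_0^t\eta|_{(z,\tau,x)}\,\dd\tau . \]
Both annihilate $\partial_t$ and $TF$. For $v\in T_nN$ we regard $\lambda(v)$ as a function on $F$, with differential $\dd_F\lambda(v)$.

\begin{prop}\label{prop:key}
We have $\phi^!L=e^{\dd\lambda}(TN\times\Graph\pi)$. Consequently
\begin{equation}\label{eq:Psi}
\Psi:TN\times T^*F\to L,\qquad \Psi(v,\xi)=h^*(\gamma_*v)+\Phi_n\bigl(\xi-\dd_F\lambda(v)\bigr)
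\end{equation}
is a Lie algebroid morphism covering $\phi$. For a submanifold $Z\subset N$, the formula $u(v)=\Psi(v,\tilde u(v))$ is a bijection between morphisms $\tilde u:TZ\to T^*F$ and morphisms $u:TZ\to L$ whose base map lies over $\gamma|_Z$.
\end{prop}

\begin{proof}
Since $\phi_*\partial_t=h(\partial_t\gamma)$, the pair $(\partial_t,\eta)$ is a section of $\phi^!L$. Moreover $i_{\partial_t}\dd\lambda=\mathcal L_{\partial_t}\lambda=\eta$. So $(\partial_t,0)$ is a section of the Dirac structure $L':=e^{-\dd\lambda}\phi^!L$. The bracket with $(\partial_t,0)$ is differentiation in $t$, and therefore $L'$ does not depend on $t$.

At $t=0$ the map $\phi_*$ kills $TS$ and is the inclusion on $TF$. There $\eta=0$ and $\lambda=0$, hence $\dd\lambda=\dd t\wedge\eta=0$ and $L'=\phi^!L$. This space contains $(\partial_t,0)$, all $(v,0)$ with $v\in TS$, and all $(\pi^\sharp\xi,\xi)$ with $\xi\in T^*F$. Counting dimensions, $L'=TN\times\Graph\pi$.

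Let $\Psi$ be the composite $TN\times T^*F\cong L'\cong\phi^!L\to L$. The image of $(v,\xi)$ in $\phi^!L$ is $(Y,\xi+i_Y\dd\lambda)$, with $Y=v+\pi^\sharp\xi$. We have $p_*\phi_*Y=\gamma_*v$. Since $\lambda$ annihilates $TF$, we also have $(i_Y\dd\lambda)|_{TF}=-\dd_F\lambda(v)$. This proves \eqref{eq:Psi}. The last assertion is the universal property of the pullback.
\end{proof}

Taking $v=0$ shows that $\Phi_n$ is a Lie algebroid isomorphism. Thus all the Poisson fibers are isomorphic. For an open set $U\subset B$, write $L_U:=L|_{p^{-1}(U)}$.

\begin{cor}\label{cor:local}
If $U$ is a coordinate ball centered at $b$, then $L_U\cong TU\times T^*F$, compatibly with the projections to $TU$. If $F$ is integrable, so are $L_U$ and $\Ver^*$.
\end{cor}

\begin{proof}
Take $S=U$ and $\gamma_z(t)=tz$, and restrict $\Psi$ to $t=1$. This gives the isomorphism, and it identifies $\Ver^*|_{p^{-1}(U)}$ with $U\times T^*F$. If $F$ is integrable, the part of $\G(\Ver^*)$ over $U$ is therefore the Lie groupoid $U\times\G(T^*F)$. These smooth structures agree on overlaps by Lemma \ref{lem:plots}.
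\end{proof}

\section{Integration of couplings I: the presymplectic form}

Here we prove Theorem \ref{thm:1}; the next section does not depend on it. Let $(\G,\Omega)$ be a presymplectic groupoid integrating $L$. For a section $a=(Y,\alpha)$ of $L$, let $\overrightarrow a$ be the right invariant vector field and $\overleftarrow a$ its image under inversion. By \cite{BCWZ},
\begin{equation}\label{eq:mult}
i_{\overrightarrow a}\Omega=\tg^*\alpha,\qquad i_{\overleftarrow a}\Omega=-\s^*\alpha .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The map $(\tg,\s):\G_B\to B\times B$ is a local diffeomorphism, and its composite with $\bar p$ is $\rho=(p\circ\tg,p\circ\s)$. If $a=h^*(v)$ and $a'=h^*(w)$, then $\overrightarrow a+\overleftarrow{a'}$ projects to $(v,w)$. So $\rho$ and $\bar p$ are submersions, with common vertical bundle $V$, and $V$ together with the invariant vector fields spans $T\G$.

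Let $X\in V$ be $\Omega$-orthogonal to $V$. For $a\in\Gamma(\Ver^*)$ both $\overrightarrow a$ and $\overleftarrow a$ lie in $V$. By \eqref{eq:mult}, the vertical vectors $\tg_*X$ and $\s_*X$ are annihilated by all of $\Ver^*$, so they vanish. By \eqref{eq:mult} again, $X$ is orthogonal to all invariant vector fields, so $i_X\Omega=0$. Now $\s_*X=0$ means that $X$ is the right translate of some $(Y,\alpha)\in L$. Then $Y=\tg_*X=0$ and $\tg^*\alpha=i_X\Omega=0$, whence $X=0$.

Finally, every arrow of $\G_B$ is represented by a path $\gamma$ in $B$. Along a horizontal lift of $\gamma$, the $L$-path $h^*(\dot\gamma)$ defines an arrow of $\G$ that maps to it.
\end{proof}

\begin{rem}
The introduction of \cite{BF} states the theorem with $\G_B=\Pi(B)$, while the body of that paper uses a quotient of $\Pi(B)$ when $\G\ne\G(L)$. The quotient is needed, as one sees from $E=B=\mathbb S^1$, $L=TB$ and $\G=B\times B$.
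\end{rem}

\section{Integration of couplings II: the groupoid}

We now apply Proposition \ref{prop:key} with $N$ an interval, a square and a cube, and then construct the atlas.

\subsection{Paths and homotopies}
For a pair $(\gamma,g)$ as in Theorem \ref{thm:2}, set
\[ [\gamma,g]:=[h^*(\dot\gamma)]\cdot j(g)\in\G(L), \]
where $h^*(\dot\gamma)$ is taken along the horizontal lift of $\gamma$ starting at $\tg(g)$.

Apply Proposition \ref{prop:key} to the single path $\gamma$. Then $\lambda=0$, and the $L$-paths over $\gamma$ are exactly the paths
\begin{equation}\label{eq:split}
a(t)=h^*(\dot\gamma(t))+\Phi_t(\tilde a(t)),
\end{equation}
with $\tilde a$ a cotangent path in $F=E_{\gamma(0)}$. By \eqref{eq:product}, $\Psi$ induces a morphism $\Psi_*:(I\times I)\times\G(T^*F)\to\G(L)$, and
\[ \Psi_*(1,0;g)=\Psi_*(1,0;\one_{\tg(g)})\cdot\Psi_*(0,0;g)=[\gamma,g]. \]
In particular, the class of \eqref{eq:split} is $[a]=[\gamma,[\tilde a]]$. Also $\Psi_*(1,1;g)=j(\Phi_1g)$, so $j(\Phi_1g')\cdot[\gamma,g]=[\gamma,g'g]$. This gives the product of $\G(L)$ in terms of pairs:
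\[ [\delta,g']\cdot[\gamma,g]=[\delta\cdot\gamma,\ \Phi_1^{-1}(g')\cdot g]. \]

\begin{proof}[Proof of Theorem \ref{thm:2}]
We have just seen that $(\gamma,g)\mapsto[\gamma,g]$ is onto $\G(L)$. To find its fibers, apply Proposition \ref{prop:key} to a homotopy $\sigma$ from $\gamma_0$ to $\gamma_1$, with $N=I^2$. On the edges of the square, \eqref{eq:Psi} says the following.
\begin{enumerate}[(a)]
\item On the edges $\epsilon=0,1$, the correspondence $u\leftrightarrow\tilde u$ is \eqref{eq:split} for $\gamma_0,\gamma_1$.
\item On the edge $t=0$ we have $\partial_\epsilon\sigma=0$ and $\lambda=0$. So $u$ vanishes there if and only if $\tilde u$ does.
\item On the edge $t=1$ we have $\partial_\epsilon\sigma=0$ and $\lambda(\partial_\epsilon)=H_\epsilon$. So $u$ is the zero path at $\phi_1^{\gamma_0}(x)$ there if and only if $\tilde u$ is the path $c(\epsilon)=\dd_{x_\epsilon}H_\epsilon$.
\end{enumerate}
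In particular (c) shows that $c$ is a cotangent path, so $\partial(\sigma,x)=[c]$ is defined.

Suppose that $g_1=\partial(\sigma,\tg(g_0))\cdot g_0$. In $(I^2\times I^2)\times\G(T^*F)$, consider the arrow from the corner $(0,0)$ to the corner $(1,1)$ with second component $g_1$. It factors in two ways:
\begin{itemize}
\item as $g_0$ along the edge $\epsilon=0$, followed by $[c]$ along the edge $t=1$;
\item as $\one_{\s(g_0)}$ along the edge $t=0$, followed by $g_1$ along the edge $\epsilon=1$.
\end{itemize}
By (a)--(c), its image under $\Psi_*$ equals both $[\gamma_0,g_0]$ and $[\gamma_1,g_1]$.

Conversely, suppose that $[\gamma_0,g_0]=[\gamma_1,g_1]$. Represent $g_i$ by $\tilde a_i$, and let $u$ be an $L$-homotopy between the corresponding paths \eqref{eq:split}. It lies over a homotopy $\sigma$ from $\gamma_0$ to $\gamma_1$. By (a)--(c), the edges of $\tilde u:TI^2\to T^*F$ are $\tilde a_0$, $\tilde a_1$, a zero path, and the path $c$ starting at $\tg(g_0)$. Since $\tilde u$ induces a morphism from the pair groupoid of $I^2$ to $\G(T^*F)$, we get $g_1=[c]\cdot g_0$.
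\end{proof}

\subsection{The monodromy groupoid}
A \textbf{sphere} at $b$ is a homotopy from the constant path $b$ to itself.

\begin{prop}\label{prop:M}
The element $\partial(\sigma,x)$ depends only on the homotopy class of $\sigma$ relative to the boundary. On spheres it defines a homomorphism $\pi_2(B)\times_BE\to\G(\Ver^*)$, whose image $\M$ is the kernel of $j$.
\end{prop}

\begin{proof}
Let $\sigma^r$, $r\in I$, be a deformation relative to the boundary. Apply Proposition \ref{prop:key} with $S=I^2\ni(\epsilon,r)$ and $Z=S\times\{1\}$. The zero morphism $TZ\to L$ at $\phi_1^{\sigma_0}(x)$ corresponds to a morphism $\tilde u=\dd_F\lambda:TZ\to T^*F$. Its edges $r=0,1$ are the paths $c$ of $\sigma^0,\sigma^1$. For $\epsilon=0,1$ we have $\partial_r\sigma^r=0$ for all $t$, hence $\lambda(\partial_r)=0$. So $\tilde u$ is a homotopy between these two paths.

For a sphere, $c$ is a loop at $x$, and concatenating spheres in $\epsilon$ concatenates these loops. This gives the homomorphism. Finally, for $g$ over $E_b$, the arrow $j(g)=[b,g]$ is a unit if and only if it equals $[b,\one_{\s(g)}]$. By Theorem \ref{thm:2}, this means that $g=\partial(\sigma,\s(g))$ for some sphere $\sigma$.
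\end{proof}

If the fiber is integrable, $\G(\Ver^*)$ is a Lie groupoid by Corollary \ref{cor:local}. By \eqref{eq:H} and Lemma \ref{lem:plots}, $\partial(\sigma,x)$ then depends smoothly on $x$ and on any parameters in $\sigma$.

\begin{lem}\label{lem:embedded}
If the fiber is integrable, the following are equivalent:
\begin{enumerate}[(a)]
\item $\M$ is an embedded submanifold of $\G(\Ver^*)$;
\item the units form an open subset of $\M$;
\item $j$ is locally injective.
\end{enumerate}
\end{lem}

\begin{proof}
For $b'$ in a small ball $U$ around $b$, choose diffeomorphisms $f_{b'}$ of $B$, depending smoothly on $b'$, with $f_{b'}(b)=b'$. Over $U$, the set $\M$ is the union of the images of the smooth sections $m_\sigma(x)=\partial(f_{p(x)}\circ\sigma,x)$ of $\s$, where $[\sigma]$ runs through the countable group $\pi_2(B,b)$.

If (a) holds, Sard's theorem shows that no component of $\M$ has dimension greater than $\dim E$, and (b) follows. The diffeomorphism $g\mapsto g\cdot m_\sigma(\s(g))$ preserves $\M$ and carries the units onto the image of $m_\sigma$. So if (b) holds, $\M$ coincides near each of its points with the image of a section, which gives (a).

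Assume (b). If $g,g'$ are close to a given arrow and $j(g)=j(g')$, then $g^{-1}g'\in\M$ is close to a unit, so $g=g'$. Assume (c). If $g\in\M$ is close to a given unit, then so is $\one_{\s(g)}$, and $j(g)=j(\one_{\s(g)})$ forces $g=\one_{\s(g)}$.
\end{proof}

\subsection{The integrability criterion}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Suppose that $L$ is integrable. As $p_*\circ\sharp$ is onto, $p\circ\tg$ is a submersion on each source fiber of $\G(L)$. So, for a fiber $F$, the set $\s^{-1}(F)\cap\tg^{-1}(F)$ is a Lie groupoid with Lie algebroid $\Ver^*|_F=T^*F$. This is (i). The morphism $j$ covers the identity and integrates an injective morphism of Lie algebroids. It is therefore an immersion, and Lemma \ref{lem:embedded} gives (ii).

Suppose now that (i) and (ii) hold, so that $j$ is locally injective. We make $\G(L)$ into a Lie groupoid integrating $L$.

\smallskip
\emph{Step 1: Charts.} Cover $\Pi(B)$ by open sets $W$ whose points have representatives $\gamma_w$ depending smoothly on $w\in W$. Cover $\G(\Ver^*)$ by open sets $O$ on which $j$ is injective. The fiber product
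\[ W\times_BO=\{(w,g):\gamma_w(0)=p(\s(g))\} \]
is a manifold of dimension $2\dim E$. Define
\[ \chi:W\times_BO\to\G(L),\qquad \chi(w,g)=[\gamma_w,g]. \]
It is a plot, being a product of plots. It is injective: $\chi(w,g)$ determines its projection $w$ to $\Pi(B)$, then $\tg(g)$ by parallel transport of its target, and then $j(g)$ by cancelling $[h^*(\dot\gamma_w)]$. By Theorem \ref{thm:2}, the images of these maps cover $\G(L)$.

\smallskip
\emph{Step 2: Plots factor through charts.} Let $f:S\to\G(L)$ be a plot with $f(z_0)=\chi(w_0,g_0)$. We claim that, near $z_0$, the map $f$ takes values in the image of $\chi$ and $\chi^{-1}\circ f$ is smooth.

By \eqref{eq:split}, near $z_0$ we have $f(z)=[\delta_z,k_z]$, with the path $\delta_z$ and the arrow $k_z\in\G(\Ver^*)$ smooth in $z$. Put $w(z)=[\delta_z]\in W$. Theorem \ref{thm:2} provides a homotopy $\sigma$ from $\delta_{z_0}$ to $\gamma_{w_0}$ with $g_0=\partial(\sigma,\tg(k_{z_0}))\cdot k_{z_0}$. For $z$ near $z_0$, it extends to a smooth family of homotopies $\sigma^z$ from $\delta_z$ to $\gamma_{w(z)}$. Indeed, embed $B$ in a Euclidean space, let $R$ be a tubular neighborhood retraction, and take
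\[ \sigma^z_\epsilon=R\circ\bigl(\sigma_\epsilon+(1-\epsilon)(\delta_z-\delta_{z_0})+\epsilon(\gamma_{w(z)}-\gamma_{w_0})\bigr). \]
Then $g(z):=\partial(\sigma^z,\tg(k_z))\cdot k_z$ is smooth and $g(z_0)=g_0\in O$. By Theorem \ref{thm:2} again, $f(z)=\chi(w(z),g(z))$ near $z_0$, which proves the claim.

Taking for $f$ a second chart, we see that overlaps are open and transition maps are smooth. So the charts form an atlas on $\G(L)$, and the smooth maps for this atlas are exactly the plots.

\smallskip
\emph{Step 3: Structure maps.} In a chart, the source is $(w,g)\mapsto\s(g)$, which is a submersion. The unit map is a plot, and inversion and multiplication preserve plots, so all structure maps are smooth. Countably many charts suffice. The source fibers are Hausdorff: the diagonal of $\s^{-1}(x)\times\s^{-1}(x)$ is the preimage of the closed point $\one_x$ under $(g,g')\mapsto g^{-1}g'$, a continuous map on the closed set $\{\tg(g)=\tg(g')\}$. Hence $\G(L)$ is a Lie groupoid. Its Lie algebroid $A$ has rank $\dim E$, as does $L$.

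\smallskip
\emph{Step 4: The Lie algebroid.} For a coordinate ball $U$, the algebroid $L_U$ is integrable by Corollary \ref{cor:local}. The natural morphism $\iota_U:\G(L_U)\to\G(L)$ preserves plots, so it is smooth and induces a Lie algebroid morphism $L_U\to A|_{p^{-1}(U)}$. Let $a$ be in its kernel. Then $\sharp a=0$, so $a\in\Ver^*$, and $j(\exp\tau a)=\iota_U(\exp\tau a)$ is a unit for all $\tau\in\mathbb R$. Since $j$ is locally injective, $a=0$. So this morphism is an isomorphism. For a smaller ball $U'\subset U$, the map $\iota_{U'}$ factors through $\iota_U$. The isomorphisms therefore agree on overlaps, and they give $L\cong A$.
\end{proof}

\begin{ex}
Consider, as in \cite{BF}, the fibration $\mathbb S^2\times\mathbb R\to\mathbb S^2$ with the trivial connection, the zero Poisson structure on the fibers, and $\omega_H=f(x)\,\omega$, where $\omega$ is the standard area form. Then $\G(\Ver^*)=\Ver^*$, and \eqref{eq:H} gives $\M_{(b,x)}=4\pi f'(x)\,\mathbb Z\,\dd x$. The units are open in $\M$ exactly when the zero set of $f'$ is open. So $L$ is integrable if and only if $f$ is constant or has no critical points.
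\end{ex}

\end{document}
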